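# A short proof of the Handel–Mosher weak attraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handel and Mosher classified the lines that are not weakly attracted to an attracting lamination of an outer automorphism $\phi$ of a free group. We give a short proof of their theorem in full generality. The proof uses one ordinary relative train track map, for $\phi^{-1}$. It needs no completely split train tracks, no geometric models, no surface theory and no induction on strata. We assemble all nonattracted lines into one graph and show that, after isolated generic leaves are removed, its compactly supported cohomology is finite dimensional. The same argument constructs the nonattracting subgroup system.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a free group of finite rank at least two. A *line* is a pair of distinct points of $\partial F$, or the geodesic joining them in the universal cover $T$ of a marked graph. Let $\mathcal B$ be the space of $F$-orbits of lines. A basic open set consists of the lines containing a *copy* (a translate) of a given finite path. We use the same letter for a line and its orbit. A line is *periodic* if it is an axis, and *birecurrent* if each finite subpath has infinitely many copies in both directions.

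A *generic leaf* of $\phi\in\operatorname{Out}(F)$ is a birecurrent nonperiodic line with an open neighborhood $U\subset\mathcal B$ such that, for some $p\ge1$, the sets $\phi^{pk}(U)$ form a decreasing neighborhood basis. Its closure is an *attracting lamination* [BFH, §3.1].

Throughout, $\Lambda^+$ is a $\phi$-invariant attracting lamination with generic leaf $\ell^+$, and $\psi=\phi^{-1}$. A line $\gamma$ is *attracted* if $\phi^k\gamma\to\ell^+$. A conjugacy class is attracted if its axis is. Let $\mathcal B_{\rm na}$ be the set of nonattracted lines.

For $\Theta\in\operatorname{Aut}(F)$, let $\operatorname{Fix}_N\Theta\subset\partial F$ consist of $\partial\operatorname{Fix}\Theta$ and the attracting fixed points of $\Theta$. We call $\Theta$ *principal* if $\operatorname{Fix}_N\Theta$ has at least two points and is not just the pair of ends of an axis or of a generic leaf of its outer class. We need only two properties of *rotationless* outer automorphisms [FH, Definition 3.13 and Lemma 3.30].

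* If $\phi$ is rotationless, it preserves each of its attracting laminations.
* **(R)** If $\psi$ is rotationless and $\Theta$ is a principal representative of a positive power of $\psi$, then $\operatorname{Fix}_N\Theta=\operatorname{Fix}_N\Theta_0$ for some principal representative $\Theta_0$ of $\psi$.

A *malnormal subgroup system* is a finite union of conjugacy classes of nontrivial, finitely generated, self-normalizing subgroups, any two of which intersect trivially. It *carries* a line if both ends lie in the boundary of one member. The *nonattracting subgroup system* $\mathcal A_{\rm na}$ is the malnormal subgroup system that carries exactly the nonattracted conjugacy classes. We prove that it exists and is unique in Corollary 6.1. The system constructed in [HM] has these properties, so it is the same object.

For $A\in\mathcal A_{\rm na}$, let $\partial_{\rm ext}A$ be the union of $\partial A$ and all sets $\operatorname{Fix}_N\Theta$ that meet $\partial A$, where $\Theta$ is a principal representative of $\psi$. Define three sets of lines:

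* $\mathcal B_{\rm ext}$: both ends lie in one set $\partial_{\rm ext}A$;
* $\mathcal B_{\rm sing}$: both ends lie in $\operatorname{Fix}_N\Theta$ for one principal representative $\Theta$ of $\psi$;
* $\mathcal B_{\rm gen}$: the generic leaves of $\psi$.

**Theorem G** (Handel–Mosher [HM, Theorem 2.6]). *If $\phi$ and $\psi$ are rotationless, then*
$$\mathcal B_{\rm na}=\mathcal B_{\rm ext}\cup\mathcal B_{\rm sing}\cup\mathcal B_{\rm gen}.$$

### 1.2. Previous work

Bestvina, Feighn and Handel proved the case of a birecurrent line and a topmost lamination [BFH, Theorem 6.0.1]. For fully irreducible atoroidal automorphisms, Kapovich and Lustig gave a parallel description of the dual lamination of the forward limit tree [KL]. Mutanguha's limit trees detect the conjugacy classes attracted to a dominating lamination [Mu].

The only proof of the general theorem known to me is that of [HM]. It uses completely split train track maps for both $\phi$ and $\psi$. Nongeometric strata are treated by extending an argument of [BFH]. Geometric strata need geometric models, a Bass–Serre tree and Nielsen–Thurston theory. The pieces are combined by an analysis of concatenations and an induction on height with five cases.

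### 1.3. What is new

Write $P\sim Q$ if $P=Q$ or the line $\{P,Q\}$ is nonattracted. This is an equivalence relation on $\partial F$ (Lemma 2.1). By a *class* we mean an equivalence class with at least two points. A class is *exceptional* unless it is the pair of ends of a generic leaf of $\psi$. Let $A_C\le F$ be the stabilizer of the class $C$.

The contribution of this paper is a direct proof of the following statement, from which Theorem G follows in half a page. It needs no rotationless hypothesis.

**Theorem 1.** *There are finitely many $F$-orbits of exceptional classes. For each exceptional class $C$, the group $A_C$ is finitely generated and has finitely many orbits in $C\setminus\partial A_C$. Each point of $C\setminus\partial A_C$ is an attracting fixed point of a representative of a positive power of $\psi$.*

The convex hulls of the classes, modulo $F$, form a graph. We pull its edges back under a train track map for $\psi$. In the exceptional components, every backward orbit meets a fixed finite set of edges (§§3–4). Pullback is invertible on compactly supported cohomology, so that cohomology is finite dimensional (§5). Geometric and nongeometric strata are never distinguished.

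In §7 we also recover Theorem H of [HM] and the symmetry of $\mathcal A_{\rm na}$ under inversion. We do not reprove that $\mathcal A_{\rm na}$ is a vertex group system, or the criterion for it to be a free factor system. Those assertions of [HM] are not part of Theorem G.

No result of [HM] is used in the proofs, but several ideas are borrowed. The arguments of §2 are variants of their Lemmas 2.1 and 2.3, and the two compactness arguments, in Lemma 3.1 and Theorem H(2), are modeled on theirs. The count of good paths in Proposition 3.2 resembles Levitt and Lustig's count of illegal turns on a train track with a shortcut [LL, §6]. Theorem 1 is analogous to the finiteness of the index of a dual lamination [CH].

### 1.4. Quoted results

The proof of Theorem G uses the basic train track facts (T1)–(T4) of §3 and two standard facts about an automorphism $\Theta$ of $F$.

**(B1)** [GJLL, Proposition I.1]. Let $h:T\to T$ be a lift of a homotopy equivalence, corresponding to $\Theta$. Let $P\notin\partial\operatorname{Fix}\Theta$ be a fixed point of $\Theta$ in $\partial F$. Let $x_0,x_1,\dots$ be the vertices of a ray to $P$, and let $x_{n(i)}$ be the one nearest to $h(x_i)$. Then either $n(i)-i\to+\infty$ and $P$ is attracting, or $n(i)-i\to-\infty$ and $P$ is repelling, for the action on $F\cup\partial F$.

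**(B2)** If $A\ne1$ is finitely generated and $\Theta A=A$, then $\partial A$ meets $\operatorname{Fix}_N\Theta^j$ for some $j\ge1$.

Fact (B2) is clear if $A$ has a nontrivial periodic element. Otherwise the forward orbit of a nontrivial element of $A$ accumulates on a periodic orbit in $\partial A$ [LL, Theorem 3.1]. This orbit cannot be repelling, so (B1) gives the claim.

## 2. The classes

Fix $\Phi\in\operatorname{Aut}(F)$ representing $\phi$, and put $\Psi=\Phi^{-1}$. There is a finite subpath $w$ of $\ell^+$ with the following property.

$(*)$ *For each neighborhood $W$ of $\ell^+$ and all large $k$, the map $\phi^k$ sends every line containing a copy of $w$ into $W$.*

For multiples $k$ of $p$ this is the definition of a generic leaf. For the other residues take $W$ open. Then $\phi^{-i}W$ meets the closure $\Lambda^+$ of $\ell^+$, so it is also a neighborhood of $\ell^+$.

Thus a line is attracted if and only if one of its iterates contains a copy of $w$. In particular, $\mathcal B_{\rm na}$ is closed, is invariant under $\phi^{\pm1}$, and is unchanged when $\phi$ is replaced by a positive power.

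For a class $C$, let $T_C\subset T$ be the union of the lines with both ends in $C$.

**Lemma 2.1.** *The relation $\sim$ is an equivalence relation with closed classes. If $C\ne C'$ are classes, then $T_{\Phi^kC}$ and $T_{\Phi^kC'}$ are disjoint for all large $k$.*

*Proof.* All high iterates of an attracted line contain two disjoint copies of $w$. So they are not concatenations of two subrays of nonattracted lines.

If $P\sim Q\sim P'$ are distinct, then every iterate of $\{P,P'\}$ is such a concatenation. Hence $P\sim P'$. Classes are closed because $\mathcal B_{\rm na}$ is. Finally, let $P\in C$ and $P'\in C'$. The line $\Phi^k\{P,P'\}$ is such a concatenation whenever the subtrees $T_{\Phi^kC}$ and $T_{\Phi^kC'}$ meet. As $\{P,P'\}$ is attracted, this fails for large $k$. ∎

**Lemma 2.2.** *Generic leaves of $\psi$ are nonattracted. If $\Theta$ represents a positive power of $\psi$, then all points of $\operatorname{Fix}_N\Theta$ are equivalent.*

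*Proof.* Let $\gamma$ be a generic leaf of $\psi$ or a line with ends in $\operatorname{Fix}_N\Theta$. For each neighborhood $W$ of $\gamma$ there is a line $\eta$, eventually periodic in both directions, with $\psi^k\eta\in W$ for infinitely many $k>0$. For a generic leaf, take an axis close to $\gamma$. In the other case, replace each end of $\gamma$ by a nearby endpoint of an axis, chosen in $\partial\operatorname{Fix}\Theta$ or in the basin of attraction of that end.

Suppose $\gamma$ is attracted. Choose $W$ and $j$ so that all lines in $\phi^jW$ contain a copy of $w$. By $(*)$, the line $\eta$ contains a copy of every finite subpath of $\ell^+$. By birecurrence it contains infinitely many copies of each. They therefore all occur in one periodic tail of $\eta$. This makes $\ell^+$ periodic, a contradiction. ∎

Each $T_C$ is a tree without valence one vertices, and its set of ends is $C$. Our main object is the locally finite graph
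$$X=\Bigl(\bigsqcup_C T_C\Bigr)\Big/F .$$
Its components are the graphs $T_C/A_C$. We write $(C,e)$ for the edge of $X$ represented by an edge $e\subset T_C$.

## 3. Cancellation along nonattracted lines

In §§3–5 we prove Theorem 1, so we may replace $\phi$ by a positive power. Choose a relative train track map $g:G\to G$ for $\psi$ whose exponentially growing strata are aperiodic [BH], [BFH, §3.1].

Let $T=\widetilde G$, with edge-path metric $d$, and write $g$ also for the lift corresponding to $\Psi$. A *path* is a geodesic $[x,y]$ whose endpoints are vertices or ends of $T$. Put $g_\#[x,y]=[gx,gy]$.

**(T1) Bounded cancellation** [Co]. The map $g^k$ is a quasi-isometry. So it sends the center of any tripod, finite or ideal, to within a constant $c_k$ of the center of the image tripod.

**(T2) Strata** [BH, §5]. There is a $g$-invariant filtration $G_1\subset G_2\subset\cdots$, with strata $H_t$ and preimages $\widetilde G_t\subset T$. Edges over $H_t$ are called *$t$-edges*. The set of lines in $\widetilde G_t$ is invariant under $\Psi^{\pm1}$. The transition matrix of $H_t$ is zero, a permutation matrix (NEG), or primitive with Perron–Frobenius eigenvalue $\lambda>1$ (EG).

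For the rest of this section, fix an EG stratum $H_t$ and consider paths in $\widetilde G_t$. An *illegal turn* is a turn between two $t$-edges whose images under some $g^k$ have the same first edge. A path is *legal* if it has no illegal turn. A *tile* is a path $g^k_\#e$, where $e$ is a $t$-edge.

**(T3) Legal paths** [BH, Lemma 5.8], [BFH, §3.1]. Tiles are legal, and they begin and end with $t$-edges. If $\sigma$ is legal, then $g_\#\sigma$ is legal and no $t$-edge is cancelled in tightening $g(\sigma)$. There are weights $|e|\in(0,1]$ on $t$-edges, with weight zero on lower edges, such that $|g_\#\sigma|=\lambda|\sigma|$ for legal $\sigma$. A line that is an increasing union of tiles, with infinitely many $t$-edges in both directions, is a generic leaf of $\psi$. Every generic leaf of $\psi$ has this form for some EG stratum.

By a *Nielsen path* we mean a finite path that begins and ends with $t$-edges, has exactly one illegal turn (its *tip*), and is $g_\#$-periodic up to translation. Call a path *good* if it is a concatenation of *pieces*, each an edge or a Nielsen path, and its only illegal turns are the tips of the Nielsen pieces.

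**(T4) Nielsen paths** [BFH, Lemmas 4.2.5 and 4.2.6]. Nielsen paths have at most $L$ edges, for some constant $L$. Every path, finite or infinite, with finitely many illegal turns has a good iterate.

Indeed, the number of illegal turns cannot increase under $g_\#$. The cited lemmas say that, once it is constant, the path splits into legal paths and members of a finite $g_\#$-invariant set of paths with one illegal turn. The periodic members are the Nielsen paths. As usual, we subdivide $G$ at the outset so that their endpoints are vertices.

We record three consequences. First, let $\bar\alpha\beta$ be a Nielsen path, with legs $\alpha,\beta$ issuing from the tip. Then
$$g^k_\#\alpha=\kappa\alpha',\qquad g^k_\#\beta=\kappa\beta',\qquad g^k_\#(\bar\alpha\beta)=\bar\alpha'\beta', \tag{1}$$
where $\kappa$ is the cancelled part.

Second, extending the legs legally does not change $\kappa$, and if $k$ is a period then $|\alpha|=|\beta|=|\kappa|/(\lambda^k-1)$. So a path has at most one Nielsen subpath with a given tip. It follows that *goodness is local*: a path is good exactly when each illegal turn is the tip of a Nielsen subpath and no two Nielsen subpaths share an edge.

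Third, applying (T3) at the junctions between pieces gives the following.

**(G)** *If $\sigma$ is good, so is $g^k_\#\sigma$. It contains $g^k_\#\pi$ for each piece $\pi$ that is a $t$-edge or a Nielsen path. Its Nielsen subpaths are exactly the images of those of $\sigma$.*

The next lemma allows arbitrarily long strings of Nielsen paths. This is why geometric strata need no separate treatment.

**Lemma 3.1.** *There is $M\ge1$ such that, whenever $[o,x]$ and $[o,y]$ are finite good paths, $g^M_\#[x,y]$ is good.*

*Proof.* Consider first a single tripod with center $z$ and endpoints $o,x,y$, possibly at infinity, such that $[o,x]$ and $[o,y]$ are good. We show that some $g^m_\#[x,y]$ is good.

If $[z,x]$ contains a Nielsen path, let $\rho$ be the first one and let $x'$ be its endpoint farther from $z$. Otherwise put $x'=x$. Define $y'$ likewise. The path $[x',y']$ has finitely many illegal turns, so some $g^m_\#[x',y']$ is good by (T4).

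The map $g_\#$ is injective on Nielsen paths in $T$, because it permutes their orbits and $F$ acts freely. Since $\rho\not\subset[o,y]$, (G) shows that $g^m_\#\rho$ lies in $g^m_\#[o,x]$ but not in $g^m_\#[o,y]$. Hence, when $\rho$ exists, $g^mx'$ lies strictly beyond the center of the image tripod. The same holds for $y'$. So $g^m_\#[x,y]$ is the concatenation of the good paths
$$g^m_\#[x,x'],\qquad g^m_\#[x',y'],\qquad g^m_\#[y',y].$$
The turns between them are junctions between pieces of $g^m_\#[o,x]$ or $g^m_\#[o,y]$, so they are not illegal. Thus $g^m_\#[x,y]$ is good.

Now suppose the lemma fails, and take $o_n,x_n,y_n$ as in the statement with $g^n_\#[x_n,y_n]$ not good. After translating and passing to a subsequence, these tripods have a common center $z$ and converge to a tripod with endpoints $o,x,y$. By locality, $[o,x]$ and $[o,y]$ are good. Choose $m$ as above.

As $n\to\infty$, the path $g^m_\#[x_n,y_n]$ agrees with the good path $g^m_\#[x,y]$ on larger and larger balls about $g^mz$. It also consists of terminal subpaths of the good paths $g^m_\#[o_n,x_n]$ and $g^m_\#[o_n,y_n]$, joined within $c_m$ of $g^mz$. By locality it is good for large $n$. By (G), so is $g^n_\#[x_n,y_n]$, a contradiction. ∎

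**Proposition 3.2.** *For each $m\ge1$ there is a finite set $K(t,m)$ of edges of $X$ with the following property. Let $e$ be a $t$-edge of a line $\gamma\subset T_C\cap\widetilde G_t$, with $(C,e)\notin K(t,m)$. Then $\gamma$ has a subpath $\pi$, either $e$ itself or a Nielsen path containing $e$, such that $g^m_\#\pi\subset\Psi^m\gamma$.*

*Proof.* Let $R$ be large, depending only on $g$ and $m$, and let $\sigma$ be the $R$-neighborhood of $e$ in $\gamma$. There are finitely many such paths up to translation. If $\sigma$ lies in no $T_{C'}$ with $C'\ne C$, then $\sigma$ determines $(C,e)$. Put these finitely many edges in $K(t,m)$. We may now assume that $\sigma$ lies on a line $\gamma'\subset T_{C'}$ with $C'\ne C$.

Let $u_k,v_k$ be the projections to $\Phi^{kM}\gamma$ of the two ends of $\Phi^{kM}\gamma'$. Then $[u_0,v_0]\supset\sigma$, while $u_k=v_k$ for large $k$ by Lemma 2.1. By (T1), the points $g^Mu_{k+1}$ and $g^Mv_{k+1}$ are within $c=c_M$ of $u_k$ and $v_k$. All four lie in one component of $\widetilde G_t$.

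On the vertices of each component of $\widetilde G_t$, let $b(x,y)$ be the least number of good paths in a chain from $x$ to $y$, with backtracking allowed. This is a metric, and $b\le d$. Lemma 3.1 gives
$$b(g^Mx,g^My)\le\lceil b(x,y)/2\rceil. \tag{2}$$
So $b_k=b(u_k,v_k)$ satisfies $b_k\le\frac12(b_{k+1}+1)+2c$ and vanishes for large $k$. By downward induction, $b_k\le4c+1$ for all $k$.

Fix $J$ with $2^J\ge4c+1$. By (2), the path $\eta=g^{JM}_\#[u_J,v_J]$ is good. Its endpoints are within $c_{JM}$ of $u_0$ and $v_0$. For large $R$, therefore, $\eta$ contains $e$, and the piece $\pi$ of $\eta$ containing $e$ lies in $\gamma$.

By (G), $g^m_\#\pi\subset g^m_\#\eta$. The endpoints of $g^m_\#\eta$ are within $c_{JM+m}$ of $\Psi^m\gamma$. For large $R$ they are farther than this from $g^m_\#\pi$, since $g^m$ is a quasi-isometry. Hence $g^m_\#\pi\subset\Psi^m\gamma$. ∎

## 4. Ancestries

Call an edge $(\Phi C,e')$ of $X$ a *parent* of $(C,e)$ if $e\subset g(e')$. Every edge has a parent, because $\gamma\subset g(\Phi\gamma)$ for every line $\gamma$. It has only finitely many, because $g$ is proper.

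An *ancestry* is an infinite sequence of edges of $X$, each followed by a parent. We represent it as $(C_k,e_k)_{k\ge0}$, with $C_k=\Phi^kC_0$ and $e_k\subset g(e_{k+1})$. Let $X_0\subset X$ be the union of the components given by exceptional classes. It is closed under taking parents.

**Proposition 4.1.** *Some finite set of edges meets every ancestry in $X_0$.*

*Proof.* We exhibit finitely many finite sets, one of which meets any given ancestry in $X_0$. The index of the stratum of $e_k$ is nondecreasing in $k$. After discarding initial terms, we may assume that all $e_k$ are $t$-edges. Then $H_t$ is not a zero stratum.

**Step 1: rigid ancestries.** Call an ancestry *rigid* if it lies over one NEG stratum, or if its edges can be oriented so that $e_k$ is always the first edge of $g(e_{k+1})$.

In a rigid ancestry, the oriented edge $e_0$ determines every $e_k$. Indeed, the images of the $e_k$ in $G$ form an infinite backward orbit of a self-map of a finite set, and such an orbit is determined by its first term. The lifts are then determined because $F$ acts freely. By Lemma 2.1, the sequence $(e_k)$ determines $C_0$. So the set $K_0$ of edges of $X$ that begin a rigid ancestry is finite.

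We assume from now on that no tail of our ancestry is rigid. In particular, $H_t$ is EG.

**Step 2: a generic leaf in the class.** Choose $q$ so that every tile $g^q_\#e$ has at least two edges. Orient the $e_k$ compatibly. Suppose $e_k$ is the first or last edge of $g^{2q}_\#e_{k+2q}$ for all large $k$. The stretches of the ancestry from $k$ to $k+2q$ and from $k+q$ to $k+3q$ overlap in $q$ steps, so both are of type "first" or both of type "last". A tail is then rigid, contrary to assumption. Therefore:

$(**)$ *For infinitely many $k$, the edge $e_k$ has $t$-edges on both sides of it in $g^{2q}_\#e_{k+2q}$.*

It follows that for each $k$ the nested tiles $g^j_\#e_{k+j}$, $j\ge0$, exhaust a line $\ell_k$ containing $e_k$. By (T3) it is a generic leaf of $\psi$, and $\ell_k=\Phi^k\ell_0$. By Lemma 2.2 it is nonattracted. Since $\ell_k$ meets $T_{C_k}$ for every $k$, Lemma 2.1 shows that the ends of $\ell_k$ lie in $C_k$.

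We will use one estimate twice. Let $z_k\in\ell_k$ be vertices with $d(gz_{k+1},z_k)\le c$. Let $\delta_k$ be the weight of the path from $z_k$ to the nearer endpoint of $e_k$. Since $\ell_{k+1}$ is legal, $\lambda\delta_{k+1}\le\delta_k+c$. Hence
$$\delta_k\le\Delta(c):=1+\frac{c}{\lambda-1}\quad\text{for all large }k. \tag{3}$$

As $C_0$ is exceptional, it contains a point $P$ that is not an end of $\ell_0$. Choose $P$, and $s\ge t$ as small as possible, so that the ray from $\ell_0$ to $P$ lies in $\widetilde G_s$.

**Step 3: the case $s=t$.** Let $z_k$ be the projection of $\Phi^kP$ to $\ell_k$. By (T1), estimate (3) holds with $c=c_1$. Choose $j$ so that all tiles $g^j_\#e$ have weight greater than $\Delta(c_1)+L$, and put $m=j+2q$. This integer does not depend on the ancestry.

By $(**)$ and (3), there is $k$ such that $z_k$ cuts the tile
$$\tau=g^m_\#e_{k+m}\subset\ell_k$$
into two parts, each with more than $L$ edges. Let $\gamma$ be the line through $e_{k+m}$ that joins $\Phi^{k+m}P$ to an end of $\ell_{k+m}$. It lies in $T_{C_{k+m}}\cap\widetilde G_t$, and $\tau\cap\Psi^m\gamma$ is exactly one of the two parts.

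Suppose $(C_{k+m},e_{k+m})\notin K(t,m)$, and take $\pi$ from Proposition 3.2. If $\pi=e_{k+m}$, then all of $\tau$ lies in $\Psi^m\gamma$, which is false. If $\pi$ is a Nielsen path, then in the notation of (1) we have, say, $\tau\subset\kappa\alpha'$. The line $\Psi^m\gamma$ contains $\bar\alpha'\beta'$, so it contains no edge of $\kappa$. Then $\tau\cap\Psi^m\gamma$ has at most $L$ edges, which is also false. So the ancestry meets $K(t,m)$.

**Step 4: the case $s>t$.** Let $Q$ be an end of $\ell_0$, and put $\gamma_k=[\Phi^kQ,\Phi^kP]$. This line lies in $\widetilde G_s$ but not in $\widetilde G_{s-1}$, and it begins with a ray of $\ell_k$. Let $a_k$ be its first $s$-edge, oriented along $\gamma_k$.

By minimality of $s$, the ends of $\ell_k$ are the only points of $C_k$ that can be joined within $\widetilde G_{s-1}$ to the initial vertex of $a_k$. So the oriented edge $(C_k,a_k)$ of $X$ determines $\ell_k$ as a point of $\mathcal B$.

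We claim that $(C_k,a_k)$ lies in a fixed finite set for infinitely many $k$. Since $\gamma_k\subset g(\gamma_{k+1})$, the stratum $H_s$ is not a zero stratum.

* If $H_s$ is NEG, then $g(\gamma_{k+1})$ crosses no $s$-edge of $T$ twice, so none is cancelled. Thus $(C_k,a_k)$ is a rigid ancestry and lies in $K_0$.
* If $H_s$ is EG, suppose $(C_{k+1},a_{k+1})\notin K(s,1)$. The path $\pi$ of Proposition 3.2 begins with $a_{k+1}$, so the first edge of $g(a_{k+1})$ lies on $\gamma_k$. Its initial vertex is joined to $\Phi^kQ$ within $\widetilde G_{s-1}$, so this edge is $a_k$. Hence the sequence $(C_k,a_k)$ either meets $K(s,1)$ infinitely often, or has a rigid tail, which lies in $K_0$.

This proves the claim. It follows that $\ell_0\in\mathcal B$ is $\phi$-periodic, and that all the $\ell_k$ belong to a finite subset of $\mathcal B$ independent of the ancestry.

Choose a vertex on each line over this finite set, equivariantly, and call the chosen vertex of $\ell_k$ now $z_k$. Then (3) holds with a constant $c$ independent of the ancestry. So, for large $k$, the edge $e_k$ is one of the finitely many $t$-edges of $\ell_k$ within weight $\Delta(c)$ of $z_k$. Since $\ell_k$ determines $C_k$, this leaves finitely many possibilities for $(C_k,e_k)$. ∎

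## 5. Proof of Theorem 1

Let $K\subset X_0$ be the finite set from Proposition 4.1. Every tail of an ancestry in $X_0$ meets $K$. By König's lemma, each edge $x$ of $X_0$ has a bound $N(x)$ such that every ancestry starting at $x$ meets $K$ at a time between $1$ and $N(x)$. Consequently, the set $K'$ consisting of $K$ and all its ancestors is finite and closed under taking parents. Moreover,
$$\text{all $k$-th ancestors of $x$ lie in $K'$ when }k\ge N(x). \tag{4}$$

**Finiteness.** Let $V=H^1_c(X_0;\mathbb Q)$. It is spanned by the duals of the oriented edges of $X_0$. It is also the space of $F$-coinvariants of $\bigoplus_C H^1_c(T_C;\mathbb Q)$, where $C$ runs over the exceptional classes.

The space $H^1_c(T_C;\mathbb Q)$ consists of the locally constant functions on $C$ modulo constants. The dual of an oriented edge corresponds to the indicator function of the set of ends beyond it. So precomposition with the homeomorphisms $\Psi:\Phi C\to C$ defines an *automorphism* $\Psi^*$ of $V$.

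This automorphism sends the dual of an edge to a linear combination of the duals of its parents. Indeed, for a line $\gamma\subset T_{\Phi C}$, the algebraic number of times that $\Psi\gamma$ crosses $e$ is the sum, over the edges $e'$ of $\gamma$, of the algebraic number of times that $g(e')$ crosses $e$.

Let $V'\subset V$ be spanned by the duals of the edges in $K'$. Then $\Psi^*V'\subset V'$, and equality holds because $V'$ is finite dimensional and $\Psi^*$ is injective. By (4), every $v\in V$ has $(\Psi^*)^kv\in V'$ for some $k$. Therefore $V=V'$.

The graph $X_0$ is locally finite and has no vertex of valence less than two. So $\dim V<\infty$ means that $X_0$ has finitely many components, finite first Betti number and finitely many ends. In other words, **$X_0$ is a finite graph with finitely many rays attached.**

The component $T_C/A_C$ has fundamental group $A_C$, and its ends correspond to the $A_C$-orbits in $C\setminus\partial A_C$. This proves the finiteness assertions.

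**Attraction.** The automorphism $\Psi$ permutes the finitely many $F$-orbits of points $P\in C\setminus\partial A_C$ with $C$ exceptional. So each such $P$ is fixed by a representative $\Theta$ of some $\psi^p$, $p\ge1$. Then $\Theta C=C$.

If $P$ were in $\partial\operatorname{Fix}\Theta$, Lemma 2.2 would give $\partial\operatorname{Fix}\Theta\subset C$. This would imply $\operatorname{Fix}\Theta\le A_C$ and $P\in\partial A_C$. So (B1) applies.

Take a ray to $P$ that lifts one of the attached rays of $X_0$, and let $h$ be the lift of $g^p$ corresponding to $\Theta$. Each $p$-th ancestor of $(C,e)$ has the form $(C,e')$ with $e\subset h(e')$. If $n(i)-i\to-\infty$ and $e$ is far along the ray, then $e'$ is on the ray and farther along. Repeating this gives ancestors that escape every finite subset of $X_0$, contrary to (4). Hence $P$ is attracting. ∎

## 6. Proof of Theorem G

We return to the original $\phi$.

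We need an elementary remark about any malnormal subgroup system. The minimal subtrees of distinct members intersect in diameter less than some constant $D$. Otherwise two vertices of an intersection would have the same images in both finite quotient graphs, giving a nontrivial common element. So a line is carried exactly when each of its subpaths with $D+1$ edges lies in one of these subtrees. This gives:

**(M)** *Distinct members have disjoint boundaries. The set of carried lines is closed, and its complement in $\mathcal B$ is a finite union of basic open sets, hence compact. If a birecurrent line has one end in the boundary of a member, then it has both ends there.*

**Corollary 6.1.** *The nontrivial groups $A_C$ form the unique malnormal subgroup system $\mathcal A_{\rm na}$ that carries exactly the nonattracted conjugacy classes.*

*Proof.* Let $a\ne1$. If $a$ preserves a class $C$, then $C$ contains both ends of the axis of $a$, since $C$ is closed and has at least two points. Conversely, if $C$ contains these ends, then $aC$ meets $C$, so $aC=C$.

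Thus the $A_C$ carry exactly the nonattracted conjugacy classes, and $A_C\cap A_{C'}=1$ when $C\ne C'$. Since $aA_Ca^{-1}=A_{aC}$, each nontrivial $A_C$ is self-normalizing. Generic leaves are not periodic, so $A_C\neq1$ only for exceptional $C$. By Theorem 1 we have a malnormal subgroup system.

By (M) and density of axes, two such systems carry the same lines. These lines determine the boundaries of the members, and each member is the stabilizer of its boundary. ∎

*Proof of Theorem G.* Lemma 2.2 gives $\mathcal B_{\rm gen}\cup\mathcal B_{\rm sing}\subset\mathcal B_{\rm na}$. Since $\partial A_C\subset C$, it also gives $\partial_{\rm ext}A_C\subset C$ when $A_C\ne1$. So $\mathcal B_{\rm ext}\subset\mathcal B_{\rm na}$.

Conversely, let $\gamma$ be nonattracted, with ends in the class $C$. If $C$ is not exceptional, then $\gamma\in\mathcal B_{\rm gen}$. Assume that $C$ is exceptional.

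*Suppose $A_C=1$.* By Theorem 1, the two ends of $\gamma$ are attracting fixed points of automorphisms $\Theta$ and $\Theta'$. We may take these to represent the same positive power of $\psi$. Both preserve $C$, so they differ by conjugation by an element of $A_C$. Thus $\Theta=\Theta'$.

By Lemma 2.2, $\operatorname{Fix}_N\Theta\subset C$, so $\gamma$ is not an axis. If $\gamma\notin\mathcal B_{\rm gen}$, then $\Theta$ is principal, and (R) gives $\gamma\in\mathcal B_{\rm sing}$.

*Suppose $A=A_C\ne1$.* We show that $C\subset\partial_{\rm ext}A$, which gives $\gamma\in\mathcal B_{\rm ext}$. Let $P\in C\setminus\partial A$, and take $\Theta$ from Theorem 1 with $P$ as an attracting fixed point. Then $\Theta$ preserves $C$ and $A$.

By (B2), after passing to a power, $\operatorname{Fix}_N\Theta$ also contains a point $P'\in\partial A$. By (M), the line $\{P,P'\}$ is not birecurrent. So it is neither an axis nor a generic leaf, and $\Theta$ is principal. By (R), $P\in\partial_{\rm ext}A$. ∎

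## 7. Symmetry and uniform attraction

This section uses one more standard fact, *duality* [BFH, Lemma 3.2.4]. Each attracting lamination of an outer automorphism is paired with a unique attracting lamination of its inverse whose generic leaves are carried by the same free factors.

Let $\Lambda^-$, with generic leaf $\ell^-$, be dual to $\Lambda^+$. Everything above applies also to $(\psi,\Lambda^-)$. Write $\mathcal A^+$ and $\mathcal A^-$ for the two nonattracting systems.

**Lemma 7.1.** $\mathcal A^+=\mathcal A^-$.

*Proof.* We first show that $\mathcal A^+$ does not carry $\ell^-$. Suppose that $A\in\mathcal A^+$ does. After passing to a power, $\phi$ restricts to an outer automorphism of $A$. By malnormality, long paths lift in at most one way to the core graph of $A$. So the space of lines of $A$ embeds in $\mathcal B$, and $\ell^-$ is a generic leaf of $\psi|_A$.

Let $\mu$ be a generic leaf of the dual lamination of $\phi|_A$. Free factors of $F$ meet $A$ in free factors of $A$. Hence $\mu$ is carried by the same free factors of $F$ as $\ell^-$, and so as $\ell^+$. Take a relative train track map for $\phi$, and let $H_r$ be the stratum of $\ell^+$. Then $\mu$ lies in $G_r$ and crosses $H_r$.

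Close up a long subpath of $\mu$ in the core graph of $A$. This gives a circuit in $G_r$, carried by $A$, whose iterates accumulate on $\mu$. Since $\mu$ is birecurrent and not periodic, these iterates have unboundedly many $r$-edges. They have boundedly many illegal turns, so they contain legal subpaths of arbitrarily large weight. By (T1) and (T3), a legal subpath of large enough weight keeps growing and produces arbitrarily long tiles. So the circuit is attracted to $\Lambda^+$, a contradiction.

The lines carried by $\mathcal A^+$ form a closed $\psi$-invariant set that omits $\ell^-$. None of them can be attracted to $\Lambda^-$. So $\mathcal A^-$ carries every conjugacy class carried by $\mathcal A^+$. Symmetry and Corollary 6.1 finish the proof. ∎

**Theorem H** [HM, Corollary 2.17].

1. *Every line not carried by $\mathcal A_{\rm na}$ is attracted to $\Lambda^+$ under $\phi$ or to $\Lambda^-$ under $\psi$.*
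2. *For any neighborhoods $W^\pm$ of $\ell^\pm$ there is $m\ge1$ such that every line $\gamma$ not carried by $\mathcal A_{\rm na}$ satisfies $\gamma\in W^-$ or $\phi^m\gamma\in W^+$.*

*Proof.* (1) Suppose $\gamma$ is attracted to neither lamination. Let $C^+$ and $C^-$ be the classes of its ends for the two equivalence relations.

Suppose first that $\gamma$ is a generic leaf of $\psi$, with stratum $H_t$. If $\gamma$ and $a\gamma$ share a $t$-edge, then by (T3) their images under all iterates of $g$ meet. Lemma 2.1, applied to $(\psi,\Lambda^-)$, gives $a\in A_{C^-}$. By birecurrence, both ends of $\gamma$ lie in $\partial A_{C^-}$, so $\gamma$ is carried. Generic leaves of $\phi$ are treated symmetrically.

Otherwise both classes are exceptional. Suppose an end $P$ of $\gamma$ is not in $\partial A_{C^+}$. Then it lies in the boundary of no member of $\mathcal A^+=\mathcal A^-$. By Theorem 1, for some $p\ge1$ it is attracting for representatives $\Theta$ of $\psi^p$ and $\Theta'$ of $\phi^p$.

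The product $\Theta\Theta'$ is conjugation by an element that fixes $P$. This element lies in $A_{C^+}$, and it is trivial because $P\notin\partial A_{C^+}$. So $P$ is attracting for both $\Theta$ and $\Theta^{-1}$, which is absurd. Hence $\gamma$ is carried.

(2) The set $Y$ of lines not carried by $\mathcal A_{\rm na}$ is $\phi$-invariant, and compact by (M). Let $U^\pm$ be the basic open sets given by $(*)$ for $\Lambda^\pm$. By (1), the sets $\phi^{-j}U^+$ and $\phi^jU^-$ cover $Y$, so finitely many of them do. By $(*)$, for large $k$,
$$Y\subset\phi^{-k}W^+\cup\phi^kW^-.$$
Apply this to $\phi^k\gamma$ and take $m=2k$. ∎
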